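\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem-cover}{Theorem~\ref{thm:cover}}
\newtheorem*{theorem-anr}{Theorem~\ref{thm:anr}}
\newtheorem*{theorem-equivariant}{Theorem~\ref{thm:equivariant}}
\newtheorem*{theorem-trim}{Theorem~\ref{thm:trim}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
\newcommand{\vrm}[2]{\mathrm{VR}^m(#1;#2)}

\begin{document}

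\title{Vietoris complexes, metric thickenings, and absolute neighborhood retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vietoris--Rips complex of a metric space carries two natural topologies, one as a simplicial complex and one as a space of probability measures.
Adamaszek, Adams, and Frick asked whether the two spaces are homotopy equivalent when simplices are defined by a strict bound on the diameter.
They are known to be weakly homotopy equivalent, and to be homotopy equivalent when the metric space is finite-dimensional and Polish.

We prove that they are homotopy equivalent for every metric space and at every scale.
The same holds for the Vietoris complex of an arbitrary open cover, for compactly supported measures in place of finitely supported ones, and equivariantly for finite groups of isometries.
We also show that all of these metric thickenings are absolute neighborhood retracts.
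The proofs rest on a continuous way of discarding a small amount of mass from a probability measure, after which its support is stable under perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a metric space and let $r>0$.
The simplices of the Vietoris--Rips complex $\vr{X}{r}$ are the finite subsets of $X$ of diameter less than $r$.
A point of this complex is a formal convex combination of points of $X$, and so may be read as a probability measure.
Equipping these measures with an optimal transport metric gives the metric thickening $\vrm{X}{r}$ of Adamaszek, Adams, and Frick~\cite{AAF}.
The complex is suited to combinatorial arguments, but its topology makes $X$ discrete.
The thickening contains an isometric copy of $X$, but it does not come with a cell structure.

In this paper we show that the two constructions always have the same homotopy type, and that the thickening is locally as well behaved as a polyhedron.
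We first describe these results and the tool behind them.

\subsection*{Complexes and thickenings.}

The natural map $\iota\colon\vr{X}{r}\to\vrm{X}{r}$, given by $\sum_i\lambda_ix_i\mapsto\sum_i\lambda_i\delta_{x_i}$, is a continuous bijection whose inverse is usually discontinuous.
The question whether it is a homotopy equivalence goes back to~\cite{AAF}.
For totally bounded $X$, the two filtrations have the same persistence diagrams~\cite{AMMW}.
Adams, Frick, and Virk proved that the two spaces have isomorphic homotopy groups when $X$ is separable~\cite{AFV}, and Gillespie proved that $\iota$ is always a weak homotopy equivalence~\cite{Gillespie}.
Whitehead's theorem does not finish the argument, since it requires knowing that the thickening has the homotopy type of a CW complex.
The strongest previous result we know of is due to Adams, Karassev, and Virk, who proved that $\iota$ is a homotopy equivalence when $X$ is a finite-dimensional Polish space~\cite{AKV}.
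We remove all hypotheses on~$X$.

\begin{theorem}\label{thm:rips}
For every metric space $X$ and every $r>0$, the map $\iota\colon\vr{X}{r}\to\vrm{X}{r}$ is a homotopy equivalence.
\end{theorem}

The strict inequality in the definition of a simplex is needed.
If sets of diameter exactly $r$ are allowed, then for the circle of circumference $2\pi$ at scale $\frac{2\pi}{3}$ the complex is homotopy equivalent to an uncountable wedge of $2$-spheres~\cite{AA}, whereas the thickening is homotopy equivalent to $S^3$~\cite{ABF}.

Theorem~\ref{thm:rips} is a special case of a statement about covers.
An open cover $\cU$ of $X$ has a Vietoris complex $\V(\cU)$, whose simplices are the finite subsets of members of $\cU$, and a corresponding thickening $\V^m(\cU)$.
It also has a larger thickening $\V^c(\cU)$, in which supports are compact instead of finite.

\begin{theorem}\label{thm:cover}
For every open cover $\cU$ of a metric space, both maps in the sequence
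\[\V(\cU)\xrightarrow{\ \iota\ }\V^m(\cU)\hookrightarrow\V^c(\cU)\]
are homotopy equivalences.
\end{theorem}

The cover by all open sets of diameter less than $r$ gives Theorem~\ref{thm:rips}.
The cover by all open balls of radius $r$ gives the analogous result for \v{C}ech complexes and their thickenings.
We construct the homotopy inverse directly, and do not use the weak equivalence of~\cite{Gillespie}.

\subsection*{The local structure of thickenings.}

A thickening is in general neither convex nor open in the space of all probability measures, because an arbitrarily small mass placed far away can change the diameter of a support.
So the usual extension theorems for convex sets do not apply to it.
Local contractibility is not a substitute in infinite dimensions, as Borsuk's example shows~\cite{Borsuk}.
Nevertheless, we have the following.

\begin{theorem}\label{thm:anr}
For every open cover $\cU$ of a metric space, $\V^m(\cU)$ and $\V^c(\cU)$ are absolute neighborhood retracts.
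\end{theorem}

\subsection*{Group actions.}

Theorems of Borsuk--Ulam type concern equivariant maps out of a space, and a weak equivalence does not allow such maps to be transferred from the complex to the thickening.
Our homotopy inverse can be chosen to respect symmetries.

\begin{theorem}\label{thm:equivariant}
If a finite group $G$ acts on $X$ by isometries and permutes the members of $\cU$, then the maps in Theorem~\ref{thm:cover} are $G$-homotopy equivalences.
\end{theorem}

For example, there is an odd map $\vrm{S^n}{r}\to S^k$ if and only if there is an odd map $\vr{S^n}{r}\to S^k$.

\subsection*{Trimming a measure.}

The obvious candidate for a homotopy inverse pushes a measure onto a fine net.
The net must be fine enough that the new support still lies in a member of~$\cU$.
However, a measure close to a given one may have a tiny atom that leaves almost no room to move, and so the required mesh need not be locally bounded away from zero.
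Our main tool removes all such atoms at once.
Here $\cP(X)$ is the space of compactly supported probability measures on $X$, and $N(C,\eta)$ is the open $\eta$-neighborhood of a set~$C$.

\begin{theorem}\label{thm:trim}
For every metric space $X$ there is a continuous map $\rho\colon\cP(X)\times(0,1)\to\cP(X)$ with the following properties.
\begin{enumerate}
\item[(i)] We have $(1-\eps)\rho(\mu,\eps)\le\mu$. In particular, $\supp(\rho(\mu,\eps))\subseteq\supp(\mu)$.
\item[(ii)] For every $(\mu_0,\eps_0)$ and every $\eta>0$, all pairs $(\mu,\eps)$ sufficiently close to $(\mu_0,\eps_0)$ satisfy
\[\supp(\rho(\mu,\eps))\subseteq N(\supp(\mu_0),\eta).\]
\end{enumerate}
\end{theorem}

Reweighting a measure by a single cutoff function is the ``pumping'' operation used in~\cite{AFV,Gillespie}.
If cutoffs chosen locally on the space of measures are multiplied together, then the mass that is lost grows with the multiplicity of the cover on which they were chosen.
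We instead use one cutoff for each length scale of $X$.
It depends continuously on the measure, and it removes a prescribed amount of mass.
This is the reason no dimension hypothesis appears.

\section{Preliminaries and related work}

We collect here the definitions and the standard results that the proofs require.

\subsection*{Spaces of measures}

Let $(X,d)$ be a metric space, which need not be separable or complete.
Let $\cP(X)$ be the set of Borel probability measures on $X$ that are concentrated on a compact set.
The support of such a measure is compact and has full measure.
We equip $\cP(X)$ with the metric
\[W(\mu,\nu)=\inf_\gamma\int\min\{d(x,y),1\}\,d\gamma(x,y),\]
where $\gamma$ ranges over all couplings of $\mu$ and $\nu$.
We use the following facts.
\begin{enumerate}
\item[(W1)] We have $W(\mu_k,\mu)\to0$ if and only if $\int f\,d\mu_k\to\int f\,d\mu$ for every bounded continuous function $f$.
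\item[(W2)] If $(1-\eps)\nu\le\mu$, then $W(\mu,\nu)\le\eps$.
\item[(W3)] The map $(\mu,\nu,t)\mapsto(1-t)\mu+t\nu$ is continuous, and $W(\mu,\cdot)$ is a convex function.
\end{enumerate}
For (W1), apply~\cite[Theorems~11.3.3 and~11.8.2]{Dudley} to a closed separable subspace containing the supports of all the measures involved.
For (W2), use a coupling that leaves the common mass $(1-\eps)\nu$ in place.
The first part of (W3) follows from (W1), and the second follows by taking convex combinations of couplings.

\subsection*{Vietoris complexes and thickenings}

Simplicial complexes carry the weak topology.
Thus every compact subset of a complex $K$ lies in a finite subcomplex.
Moreover, a map defined on $K$, or on $K\times[0,1]$, is continuous if its restriction to $\sigma$, or to $\sigma\times[0,1]$, is continuous for each closed simplex $\sigma$; see~\cite[Appendix]{Hatcher}.

\begin{definition}[\cite{AAF,AFV}]
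Let $\cU$ be an open cover of $X$.
The \emph{Vietoris complex} $\V(\cU)$ has vertex set $X$, and a finite set is a simplex if it lies in a member of $\cU$.
The \emph{Vietoris thickening} is
\[\V^m(\cU)=\{\mu\in\cP(X)\mid\supp(\mu)\text{ is finite and lies in a member of }\cU\}.\]
\end{definition}

We define $\V^c(\cU)$ in the same way, without requiring the support to be finite.
If $X$ is compact and $\cU$ consists of the open sets of diameter less than $r$, then $\V^c(\cU)$ is the space of all Borel probability measures whose support has diameter less than $r$.
Thickenings of this kind are studied in~\cite{AMMW}.

By (W1), the bijection $\iota\colon\V(\cU)\to\V^m(\cU)$ is continuous on each simplex, and hence continuous.
Its restriction to a finite subcomplex is an embedding, since it is a continuous injection from a compact space to a Hausdorff space.

Thickenings are usually given the $q$-Wasserstein metric $W_q$ of the untruncated distance $d$, where $1\le q<\infty$, and the members of $\cU$ are assumed to have diameter at most some constant $R$.
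This gives the same topology as ours.
Indeed, we always have $W\le W_q$.
Conversely, if $\mu,\nu\in\V^c(\cU)$ satisfy $W(\mu,\nu)<1$, then some point of $\supp(\mu)$ is within distance $1$ of some point of $\supp(\nu)$.
All distances between the two supports are then at most $2R+1$, and so
\[W_q(\mu,\nu)^q\le(2R+1)^q\,W(\mu,\nu).\]
Our results on Vietoris--Rips and \v{C}ech thickenings therefore hold for each of the metrics $W_q$.

\subsection*{Partitions of unity}

Metric spaces are paracompact~\cite{Stone}.
For each integer $n\ge1$ we may thus fix a locally finite partition of unity $(\varphi_{n,i})_{i\in I_n}$ on $X$, together with points $x_{n,i}\in X$, such that
\begin{equation}\label{eq:mesh}
\varphi_{n,i}(x)>0\quad\text{implies}\quad d(x,x_{n,i})<2^{-n}.
\end{equation}
The points $x_{n,i}$ need not be distinct.
Local finiteness has the following consequence.
\begin{enumerate}
\item[(LF)] For every $n$ and every compact set $C\subseteq X$, there is some $\eta>0$ such that all but finitely many of the functions $\varphi_{n,i}$ vanish on $N(C,\eta)$.
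\end{enumerate}

\subsection*{Absolute neighborhood retracts}

A metrizable space $Y$ is an \emph{absolute neighborhood retract} if, whenever it is embedded as a closed subset of a metrizable space, it is a retract of one of its neighborhoods.
We use Hanner's domination criterion~\cite{Hanner}; for spaces that are not separable, see~\cite[Chapter~IV]{Hu}.

\begin{theorem}[\cite{Hanner,Hu}]\label{thm:hanner}
Let $Y$ be a metrizable space.
Suppose that for every open cover $\cW$ of $Y$ there are a simplicial complex $K$, continuous maps $f\colon Y\to K$ and $g\colon K\to Y$, and a homotopy $H$ from $\id_Y$ to $g\circ f$ such that each set $H(\{y\}\times[0,1])$ lies in a member of $\cW$.
Then $Y$ is an absolute neighborhood retract.
\end{theorem}

\section{Trimming a measure at every scale}\label{sec:trim}

In this section we prove Theorem~\ref{thm:trim}, which does not involve the cover $\cU$.
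At scale $2^{-n}$ we record a measure $\mu\in\cP(X)$ by the vector
\[m_n(\mu)=\bigl(m_{n,i}(\mu)\bigr)_{i\in I_n},\quad\text{where}\quad m_{n,i}(\mu)=\int\varphi_{n,i}\,d\mu.\]
By (LF), this is a probability vector with finitely many nonzero entries.

\begin{lemma}\label{lem:l1}
The map $m_n\colon\cP(X)\to\ell^1(I_n)$ is continuous.
\end{lemma}

\begin{proof}
Fix $\mu_0$.
Since $m_n(\mu)$ and $m_n(\mu_0)$ are both probability vectors, we have
\[\|m_n(\mu)-m_n(\mu_0)\|_1=2\sum_i\max\{m_{n,i}(\mu_0)-m_{n,i}(\mu),0\}.\]
Only the finitely many indices with $m_{n,i}(\mu_0)>0$ contribute to this sum, and by (W1) each term tends to zero as $\mu\to\mu_0$.
\end{proof}

We will discard the small entries of $m_n(\mu)$ by subtracting a threshold.
This device is familiar from Mather's method for making a partition of unity locally finite; see~\cite[Appendix~A.2]{Dold}.
We choose the threshold so as to control the total mass that is discarded.

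\begin{lemma}\label{lem:threshold}
Let $m$ be a finitely supported probability vector and let $0<a<1$.
There is a unique $\tau=\tau(m,a)>0$ such that $\sum_i\min\{m_i,\tau\}=a$.
It depends continuously on $(m,a)$, where $m$ is measured in the $\ell^1$ norm.
\end{lemma}

\begin{proof}
Let $S(m,t)=\sum_i\min\{m_i,t\}$.
As a function of $t$, this is continuous and strictly increasing from $0$ to $1$ on the interval $[0,\max_im_i]$, and it equals $1$ afterwards.
This gives existence and uniqueness.
It also shows that
\[S(m,\tau-\delta)<a<S(m,\tau+\delta)\quad\text{for all }0<\delta<\tau.\]
Since $|S(m,t)-S(m',t)|\le\|m-m'\|_1$, both inequalities persist when $(m,a)$ is replaced by a sufficiently close pair $(m',a')$.
For such a pair, $|\tau(m',a')-\tau|<\delta$.
\end{proof}

Given $(\mu,\eps)\in\cP(X)\times(0,1)$, define
\[\tau_n=\tau\bigl(m_n(\mu),2^{-n}\eps\bigr),\qquad
\beta_{n,i}=1-\frac{\tau_n}{\max\{m_{n,i}(\mu),\tau_n\}},\qquad
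\chi_n^{\mu,\eps}=\sum_{i\in I_n}\beta_{n,i}\,\varphi_{n,i}.\]
Then $\chi_n^{\mu,\eps}$ is a continuous function from $X$ to $[0,1]$.
It is our cutoff at scale $2^{-n}$.

\begin{lemma}\label{lem:cutoff}
For every $n\ge1$, the following hold.
\begin{enumerate}
\item[(a)] We have $\int(1-\chi_n^{\mu,\eps})\,d\mu=2^{-n}\eps$.
\item[(b)] The map $(\mu,\eps)\mapsto\chi_n^{\mu,\eps}$ is continuous with respect to the supremum norm.
\item[(c)] If $(\mu,\eps)$ is sufficiently close to $(\mu_0,\eps_0)$, then $\chi_n^{\mu,\eps}$ vanishes outside $N(\supp(\mu_0),2^{1-n})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the definition of $\tau_n$ gives
\[\int(1-\chi_n^{\mu,\eps})\,d\mu=\sum_i(1-\beta_{n,i})\,m_{n,i}(\mu)=\sum_i\min\{m_{n,i}(\mu),\tau_n\}=2^{-n}\eps.\]

Now fix $(\mu_0,\eps_0)$.
Let $\tau^0>0$ be the value of $\tau_n$ at this point, and let $J$ be the finite set of indices $i$ with $m_{n,i}(\mu_0)>0$.
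By Lemmas~\ref{lem:l1} and~\ref{lem:threshold}, there is a neighborhood of $(\mu_0,\eps_0)$ on which
\[\|m_n(\mu)-m_n(\mu_0)\|_1<\tfrac12\tau^0<\tau_n.\]
On this neighborhood every $i\notin J$ satisfies $m_{n,i}(\mu)<\tau_n$, and hence $\beta_{n,i}=0$.
Therefore
\[\chi_n^{\mu,\eps}=\sum_{i\in J}\beta_{n,i}\,\varphi_{n,i}\]
there.
This is a fixed finite sum whose coefficients depend continuously on $(\mu,\eps)$, which proves (b).

For each $i\in J$, the function $\varphi_{n,i}$ is positive at some point $y\in\supp(\mu_0)$.
By~\eqref{eq:mesh}, every point at which it is positive is at distance less than $2^{1-n}$ from $y$.
This proves (c).
\end{proof}

The losses in (a) are summable, so we may apply all of the cutoffs together.

\begin{theorem-trim}
For every metric space $X$ there is a continuous map $\rho\colon\cP(X)\times(0,1)\to\cP(X)$ with the following properties.
\begin{enumerate}
\item[(i)] We have $(1-\eps)\rho(\mu,\eps)\le\mu$. In particular, $\supp(\rho(\mu,\eps))\subseteq\supp(\mu)$.
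\item[(ii)] For every $(\mu_0,\eps_0)$ and every $\eta>0$, all pairs $(\mu,\eps)$ sufficiently close to $(\mu_0,\eps_0)$ satisfy
\[\supp(\rho(\mu,\eps))\subseteq N(\supp(\mu_0),\eta).\]
\end{enumerate}
\end{theorem-trim}

\begin{proof}
Let $h_k^{\mu,\eps}=\prod_{n=1}^k\chi_n^{\mu,\eps}$, with $h_0^{\mu,\eps}=1$.
These functions decrease pointwise to a Borel function $h^{\mu,\eps}\colon X\to[0,1]$.
Any numbers $t_n\in[0,1]$ satisfy $1-\prod_nt_n\le\sum_n(1-t_n)$.
Hence Lemma~\ref{lem:cutoff}(a) gives
\begin{equation}\label{eq:tail}
0\le\int\bigl(h_k^{\mu,\eps}-h^{\mu,\eps}\bigr)\,d\mu\le\sum_{n>k}\int(1-\chi_n^{\mu,\eps})\,d\mu=2^{-k}\eps.
\end{equation}
The case $k=0$ shows that $\int h^{\mu,\eps}\,d\mu\ge1-\eps>0$.
We may therefore define
\[\rho(\mu,\eps)=\frac{h^{\mu,\eps}\,\mu}{\int h^{\mu,\eps}\,d\mu},\]
and this probability measure satisfies (i).

To prove continuity, let $f$ be a bounded continuous function on $X$.
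For fixed $k$, the integral $\int fh_k^{\mu,\eps}\,d\mu$ is a continuous function of $(\mu,\eps)$, by Lemma~\ref{lem:cutoff}(b) and (W1).
By~\eqref{eq:tail}, it differs from $\int fh^{\mu,\eps}\,d\mu$ by at most $2^{-k}\|f\|_\infty$.
So the latter integral is a uniform limit of continuous functions, and is itself continuous.
Taking $f=1$ shows that the denominator in the definition of $\rho$ is continuous as well.
Hence $\rho$ is continuous by (W1).

For (ii), choose $n$ with $2^{1-n}<\eta$.
Since $h^{\mu,\eps}\le\chi_n^{\mu,\eps}$, Lemma~\ref{lem:cutoff}(c) shows that for $(\mu,\eps)$ near $(\mu_0,\eps_0)$, the measure $\rho(\mu,\eps)$ is concentrated on $N(\supp(\mu_0),2^{1-n})$.
Its support lies in the closure of this set, which is contained in $N(\supp(\mu_0),\eta)$.
\end{proof}

\section{A homotopy inverse to the natural map}\label{sec:inverse}

Throughout this section, $\cU$ is an open cover of $X$ and $M$ denotes either $\V^m(\cU)$ or $\V^c(\cU)$.
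In both cases we write $\iota\colon\V(\cU)\to M$ for the natural map.
Fix a continuous function $\eps\colon M\to(0,1)$, and abbreviate $\rho(\mu,\eps(\mu))$ to $\rho(\mu)$.
By Theorem~\ref{thm:trim}(i), this is a continuous map from $M$ to itself.
The argument has three steps.

\begin{enumerate}
\item Section~\ref{ssec:map}: We push $\rho(\mu)$ onto the points $x_{n,i}$ to define a continuous map $\pi\colon M\to\V(\cU)$.
\item Section~\ref{ssec:homotopies}: We show that $\pi$ and $\iota$ are homotopy inverses, which proves Theorems~\ref{thm:rips} and~\ref{thm:cover}.
\item Section~\ref{ssec:refinements}: We make the homotopy small, or equivariant, to prove Theorems~\ref{thm:anr} and~\ref{thm:equivariant}.
\end{enumerate}

\subsection{A map from the thickening to the complex}\label{ssec:map}

Call an integer $n\ge1$ \emph{admissible} for $\mu\in M$ if $2^{-n}<\eps(\mu)$ and the set $N(\supp(\rho(\mu)),2^{-n})$ lies in a member of $\cU$.
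Let $O_n$ be the interior in $M$ of the set of measures for which $n$ is admissible.

\begin{lemma}\label{lem:admissible}
The open sets $O_1,O_2,\dots$ cover $M$.
\end{lemma}

\begin{proof}
Let $\mu_0\in M$, and choose $U\in\cU$ containing $\supp(\mu_0)$.
Since the support is compact and $U$ is open, there is an $n$ such that $N(\supp(\mu_0),2^{1-n})\subseteq U$ and $2^{-n}<\eps(\mu_0)$.
For all $\mu$ near $\mu_0$ we have $2^{-n}<\eps(\mu)$, and by Theorem~\ref{thm:trim}(ii) we also have $\supp(\rho(\mu))\subseteq N(\supp(\mu_0),2^{-n})$.
For these measures $N(\supp(\rho(\mu)),2^{-n})\subseteq U$.
Hence $\mu_0\in O_n$.
\end{proof}

Since $M$ is a metric space, there is a locally finite partition of unity $(\theta_n)_{n\ge1}$ on $M$ such that $\theta_n$ vanishes outside $O_n$.
Define the formal convex combination
\begin{equation}\label{eq:pi}
\pi(\mu)=\sum_{n\ge1}\theta_n(\mu)\sum_{i\in I_n}m_{n,i}(\rho(\mu))\,x_{n,i}.
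\end{equation}
Only finitely many terms are nonzero.
We write $\supp(\pi(\mu))$ for the set of points that receive a positive coefficient.

\begin{lemma}\label{lem:carrier}
For every $\mu\in M$, the set $\supp(\rho(\mu))\cup\supp(\pi(\mu))$ lies in a member of $\cU$.
In particular, $\pi(\mu)$ is a point of $\V(\cU)$.
Moreover, $W(\rho(\mu),\iota\pi(\mu))\le\eps(\mu)$.
\end{lemma}

\begin{proof}
Let $n_0$ be the least integer with $\theta_{n_0}(\mu)>0$.
It is admissible for $\mu$.
If the term indexed by $(n,i)$ in~\eqref{eq:pi} is nonzero, then $n\ge n_0$, and $\varphi_{n,i}$ is positive somewhere on $\supp(\rho(\mu))$.
By~\eqref{eq:mesh}, the point $x_{n,i}$ then belongs to $N(\supp(\rho(\mu)),2^{-n_0})$.
This set lies in a member of $\cU$, which proves the first claim.

For the last claim, couple $\rho(\mu)$ with $\iota\pi(\mu)$ by sending a point $x$ to $x_{n,i}$ with probability $\theta_n(\mu)\varphi_{n,i}(x)$.
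By~\eqref{eq:mesh}, every point moves less than $2^{-n_0}<\eps(\mu)$.
\end{proof}

\begin{lemma}\label{lem:continuous}
The map $\pi\colon M\to\V(\cU)$ is continuous.
\end{lemma}

\begin{proof}
Fix $\mu_0\in M$.
On some neighborhood of $\mu_0$, only $\theta_1,\dots,\theta_k$ can be nonzero.
By (LF), there is an $\eta>0$ such that only finitely many of the functions $\varphi_{n,i}$ with $n\le k$ are nonzero somewhere on $N(\supp(\mu_0),\eta)$.
By Theorem~\ref{thm:trim}(ii), this set contains $\supp(\rho(\mu))$ for all $\mu$ in a smaller neighborhood of $\mu_0$.

On the smaller neighborhood, \eqref{eq:pi} is therefore a sum over a fixed finite set of pairs $(n,i)$, and its coefficients are continuous in $\mu$.
So $\pi$ maps this neighborhood into a finite subcomplex of $\V(\cU)$, with continuous barycentric coordinates.
\end{proof}

\subsection{The two homotopies}\label{ssec:homotopies}

The segment from $\mu$ to $\iota\pi(\mu)$ need not stay in $M$, since the atoms that were trimmed away may be too far from the new vertices.
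We therefore pass through $\rho(\mu)$.
Define
\[H(\mu,t)=\begin{cases}
(1-2t)\,\mu+2t\,\rho(\mu)&\text{if }0\le t\le\frac12,\\
(2-2t)\,\rho(\mu)+(2t-1)\,\iota\pi(\mu)&\text{if }\frac12\le t\le1.
\end{cases}\]

\begin{proposition}\label{prop:thickening}
The map $H$ is a homotopy in $M$ from $\id_M$ to $\iota\circ\pi$.
For all $\mu$ and $t$ it satisfies
\[W(\mu,H(\mu,t))\le2\eps(\mu)\quad\text{and}\quad\supp(H(\mu,t))\subseteq\supp(\mu)\cup\supp(\pi(\mu)).\]
\end{proposition}

\begin{proof}
The inclusion of supports follows from Theorem~\ref{thm:trim}(i).
It shows in particular that $H(\mu,t)$ has finite support whenever $\mu$ does.
For $t\le\frac12$, the support of $H(\mu,t)$ lies in $\supp(\mu)$.
For $t\ge\frac12$, it lies in a member of $\cU$ by Lemma~\ref{lem:carrier}.
Hence $H$ takes values in $M$.
It is continuous by (W3) and the continuity of $\rho$, $\pi$, and $\iota$.

Theorem~\ref{thm:trim}(i) and (W2) give $W(\mu,\rho(\mu))\le\eps(\mu)$.
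Together with Lemma~\ref{lem:carrier}, this gives $W(\mu,\iota\pi(\mu))\le2\eps(\mu)$.
The bound for every $t$ now follows from the convexity in (W3).
\end{proof}

The same formula gives a homotopy in the finer topology of the complex.

\begin{proposition}\label{prop:complex}
The map $H'(z,t)=\iota^{-1}\bigl(H(\iota(z),t)\bigr)$ is a homotopy in $\V(\cU)$ from the identity to $\pi\circ\iota$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:thickening}, the measure $H(\iota(z),t)$ belongs to $\V^m(\cU)$.
So $H'$ is well-defined, and it has the required values at $t=0$ and $t=1$.
It remains to check that $H'$ is continuous on $\sigma\times[0,1]$ for each closed simplex $\sigma$.

By Lemma~\ref{lem:continuous}, the set $\pi\iota(\sigma)$ is compact, and hence lies in a finite subcomplex.
Let $F$ be a finite set containing the vertices of this subcomplex and those of $\sigma$.
Let $L$ be the finite subcomplex consisting of all simplices of $\V(\cU)$ with vertices in $F$.
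The inclusion of supports in Proposition~\ref{prop:thickening} shows that $H$ maps $\iota(\sigma)\times[0,1]$ into $\iota(L)$.
Since $\iota$ restricts to an embedding of $L$, its inverse is continuous on $\iota(L)$.
Thus $H'$ is continuous on $\sigma\times[0,1]$.
\end{proof}

\begin{theorem-cover}
For every open cover $\cU$ of a metric space, both maps in the sequence
\[\V(\cU)\xrightarrow{\ \iota\ }\V^m(\cU)\hookrightarrow\V^c(\cU)\]
are homotopy equivalences.
\end{theorem-cover}

\begin{proof}
Let $\eps$ be the constant function $\frac12$.
Propositions~\ref{prop:thickening} and~\ref{prop:complex}, applied with $M=\V^m(\cU)$, show that the first map is a homotopy equivalence.
Applied with $M=\V^c(\cU)$, they show that the composition of the two maps is a homotopy equivalence.
Hence so is the second map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rips}]
Let $\cU$ consist of all open subsets of $X$ of diameter less than $r$.
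A finite set $C$ of diameter less than $r$ lies in the member $N(C,\eta)$ of $\cU$ when $\eta$ is small.
So $\V(\cU)=\vr{X}{r}$ and $\V^m(\cU)=\vrm{X}{r}$.
The cover is uniformly bounded, so $W$ induces the usual topology on the thickening, and Theorem~\ref{thm:cover} applies.
\end{proof}

\subsection{Small homotopies and equivariant homotopies}\label{ssec:refinements}

We have not yet used the freedom to choose the function $\eps$.

\begin{theorem-anr}
For every open cover $\cU$ of a metric space, $\V^m(\cU)$ and $\V^c(\cU)$ are absolute neighborhood retracts.
\end{theorem-anr}

\begin{proof}
Let $\cW$ be an open cover of $M$.
For $\mu\in M$, let $\ell(\mu)$ be the supremum of all $s\in(0,1]$ such that the open ball in $M$ of radius $s$ about $\mu$ lies in a member of $\cW$.
The function $\ell$ is positive, and it is $1$-Lipschitz by the triangle inequality.
Carry out the construction with $\eps=\ell/3$.
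By Proposition~\ref{prop:thickening}, the path $H(\{\mu\}\times[0,1])$ stays within distance $\frac23\ell(\mu)$ of $\mu$, and so it lies in a member of $\cW$.
Theorem~\ref{thm:hanner} now applies with $K=\V(\cU)$, $f=\pi$, and $g=\iota$.
\end{proof}

Finally, every choice in the construction can be made symmetrically.

\begin{theorem-equivariant}
If a finite group $G$ acts on $X$ by isometries and permutes the members of $\cU$, then the maps in Theorem~\ref{thm:cover} are $G$-homotopy equivalences.
\end{theorem-equivariant}

\begin{proof}
Replace each index set $I_n$ by $G\times I_n$, and set
\[\varphi_{n,(g,i)}(x)=\frac{1}{|G|}\varphi_{n,i}(g^{-1}x)\quad\text{and}\quad x_{n,(g,i)}=gx_{n,i}.\]
This is again a locally finite partition of unity satisfying~\eqref{eq:mesh}.
For $g'\in G$ we now have
\[m_{n,(g'g,i)}(g'\mu)=m_{n,(g,i)}(\mu).\]
So the action of $G$ only permutes the entries of $m_n(\mu)$, and the thresholds $\tau_n$ are invariant.
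It follows that $\chi_n^{g\mu,\eps}(gx)=\chi_n^{\mu,\eps}(x)$, and hence that $\rho(g\mu,\eps)=g\rho(\mu,\eps)$.

Let $\eps$ be the constant function $\frac12$.
The sets $O_n$ are then invariant, so we may replace each $\theta_n$ by its average over $G$.
With these choices, $\pi$, $H$, and $H'$ are all equivariant.
The proof of Theorem~\ref{thm:cover} therefore yields $G$-homotopy equivalences.
\end{proof}

\section{Conclusion}

We have shown that the metric thickening of any open cover of any metric space is an absolute neighborhood retract, and that it has the homotopy type of the Vietoris complex.
For Vietoris--Rips and \v{C}ech constructions defined by strict inequalities, every homotopy invariant may thus be computed from the complex, from finitely supported measures, or from compactly supported measures.
The same is true of equivariant invariants such as the $\Z/2\Z$-index.

The openness of the cover is used in Lemma~\ref{lem:admissible}, where it provides room to move a compact support.
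Theorem~\ref{thm:trim} does not need it, and the trimming map also preserves the thickenings defined by a non-strict bound on the diameter.
For these the comparison with the simplicial complex already fails on the circle, and it would be interesting to determine when they are absolute neighborhood retracts.

\begin{thebibliography}{99}

\bibitem{AA}
M.~Adamaszek and H.~Adams.
The Vietoris--Rips complexes of a circle.
\emph{Pacific Journal of Mathematics}, 290, 2017.

\bibitem{AAF}
M.~Adamaszek, H.~Adams, and F.~Frick.
Metric reconstruction via optimal transport.
\emph{SIAM Journal on Applied Algebra and Geometry}, 2, 2018.

\bibitem{ABF}
H.~Adams, J.~Bush, and F.~Frick.
Metric thickenings, Borsuk--Ulam theorems, and orbitopes.
\emph{Mathematika}, 66, 2020.

\bibitem{AFV}
H.~Adams, F.~Frick, and \v{Z}.~Virk.
Vietoris thickenings and complexes have isomorphic homotopy groups.
\emph{Journal of Applied and Computational Topology}, 7, 2023.

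\bibitem{AKV}
H.~Adams, A.~Karassev, and \v{Z}.~Virk.
Vietoris thickenings and complexes of manifolds are homotopy equivalent.
Preprint, 2025.

\bibitem{AMMW}
H.~Adams, F.~M\'emoli, M.~Moy, and Q.~Wang.
The persistent topology of optimal transport based metric thickenings.
\emph{Algebraic \& Geometric Topology}, 24, 2024.

\bibitem{Borsuk}
K.~Borsuk.
\emph{Theory of Retracts}.
PWN, Warsaw, 1967.

\bibitem{Dold}
A.~Dold.
\emph{Lectures on Algebraic Topology}.
Springer, 1972.

\bibitem{Dudley}
R.~M.~Dudley.
\emph{Real Analysis and Probability}.
Cambridge University Press, 2002.

\bibitem{Gillespie}
P.~Gillespie.
Vietoris thickenings and complexes are weakly homotopy equivalent.
\emph{Journal of Applied and Computational Topology}, 8, 2024.

\bibitem{Hanner}
O.~Hanner.
Some theorems on absolute neighborhood retracts.
\emph{Arkiv f\"or Matematik}, 1, 1951.

\bibitem{Hatcher}
A.~Hatcher.
\emph{Algebraic Topology}.
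Cambridge University Press, 2002.

\bibitem{Hu}
S.-T.~Hu.
\emph{Theory of Retracts}.
Wayne State University Press, 1965.

\bibitem{Stone}
A.~H.~Stone.
Paracompactness and product spaces.
\emph{Bulletin of the American Mathematical Society}, 54, 1948.

\end{thebibliography}

\end{document}
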